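\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bW}{{\mathbf W}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\mm}{{\mathbf m}}
\newcommand{\pp}{{\mathbf p}}
\newcommand{\bs}{{\mathbf s}}

\begin{document}

\title[Rota's model theorem for noncommutative polydomains]
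{A short proof of Rota's model theorem for noncommutative polydomains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popescu characterized the tuples of operators whose adjoints are jointly similar to a part of the adjoint of the universal model of a variety in a noncommutative polydomain. We give a short, self-contained proof of this theorem, in full generality and with the same bound on the similarity. It rests on a telescoping sum and on the fact that an operator intertwining a tuple with backward shifts is determined by its constant coefficient. Nothing about the universal model is needed beyond its definition. We also prove the accompanying similarity theorems of Rota and Sz.-Nagy type, and remove complete positivity from the version of the model theorem for positive linear maps.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\cH$ be a Hilbert space. For a bounded operator $X\in B(\cH)$, the notation $X>0$ means that $X$ is positive and invertible. Fix $(n_1,\ldots,n_k)$ and $\mm=(m_1,\ldots,m_k)$ in $\NN^k$, where $\NN=\{1,2,\ldots\}$. Let $\FF_{n_i}^+$ be the free monoid generated by $g^i_1,\ldots,g^i_{n_i}$, viewed inside the product
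$$
\Gamma:=\FF_{n_1}^+\times\cdots\times\FF_{n_k}^+,
$$
whose identity we call $g_0$. Let $Z_{i,j}$, for $1\le i\le k$ and $1\le j\le n_i$, be indeterminates that commute whenever their first indices differ. Their monomials $Z_\alpha$ are indexed by $\alpha\in\Gamma$, and $Z_\alpha Z_\beta=Z_{\alpha\beta}$. We use the same notation for products of operators. Fix a set $\cQ$ of polynomials in the $Z_{i,j}$, and formal power series
$$
f_i=\sum_{\alpha\in\FF_{n_i}^+}a_{i,\alpha}Z_\alpha,
\qquad a_{i,\alpha}\ge0,\quad a_{i,g_0}=0,\quad a_{i,g^i_j}>0 .
$$
The growth condition usually imposed on these coefficients will not be needed.

Call a tuple $\bA=\{A_{i,j}\}$ in $B(\cH)$ {\it admissible} if entries with different first indices commute, $q(\bA)=0$ for $q\in\cQ$, and each series $\sum_\alpha a_{i,\alpha}A_\alpha A_\alpha^*$ converges weakly. Such a tuple determines maps $\Phi=(\varphi_1,\ldots,\varphi_k)$ on $B(\cH)$ and their defect maps,
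$$
\varphi_i(X):=\sum_{\alpha\in\FF_{n_i}^+}a_{i,\alpha}A_\alpha XA_\alpha^*,
\qquad
\Delta_\Phi^\pp:=(id-\varphi_1)^{p_1}\circ\cdots\circ(id-\varphi_k)^{p_k},
$$
as well as the cone
$$
\cC_\Phi:=\{Q\in B(\cH):\ \Delta_\Phi^\pp(Q)\ge0\ \text{ for }\ {\bf 0}\le\pp\le\mm\}.
$$
The case $\pp={\bf 0}$ says that $Q\ge0$. A positive operator $Q$ is {\it pure} if $\varphi_i^t(Q)\to0$ weakly as $t\to\infty$, for every $i$. The {\it noncommutative variety} $\cV_\cQ(\cH)$ consists of the admissible tuples for which $I\in\cC_\Phi$. For $\cQ=\{0\}$ it is the {\it regular polydomain}. These sets, and the universal model $\bS=\{\bS_{i,j}\}$ recalled in Section 2, were introduced by Popescu \cite{Po-poly}, \cite{Po-var}.

Rota \cite{R} showed that an operator of spectral radius less than one is similar to a part of a backward shift. Foia\c s \cite{Fo} and de Branges and Rovnyak \cite{BR} obtained unitary equivalence for strongly stable contractions. The main theorem of \cite{Po}, Theorem 3.2 there, extends both results to polydomains. It asserts that three properties of an admissible tuple are equivalent:
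\begin{enumerate}
\item[(i)] $\{A_{i,j}^*\}$ is jointly similar to the restriction of $\{\bS_{i,j}^*\otimes I_\cH\}$ to an invariant subspace;
\item[(ii)] $\cC_\Phi$ contains a pure invertible operator;
\item[(iii)] for some $R\ge0$ and some constants $0<a\le b$,
$$
aI\le\sum_{\bs\in\ZZ_+^k}\binom{s_1+m_1-1}{m_1-1}\cdots\binom{s_k+m_k-1}{m_k-1}
\varphi_1^{s_1}\circ\cdots\circ\varphi_k^{s_k}(R)\le bI .
$$
\end{enumerate}
Under (iii), the similarity can be chosen with condition number at most $\sqrt{b/a}$.

The case $k=1$ goes back to \cite{Po-joint}. Related results for one operator or one row of operators, phrased in terms of observability gramians and Stein equations, are due to Ball, Bolotnikov and Fang \cite{BBF} and to Ball and Bolotnikov \cite{BB1}, \cite{BB2}. The only proof of the full theorem known to us is the one in \cite{Po}. It follows the cycle (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(i), and each step has its own prerequisite. The first uses the theorem, taken from \cite{Po-poly} and \cite{Po-var}, that the universal model is a pure tuple in the polydomain. The second uses an iterated limit formula for arbitrary elements of the cone, proved by nested inductions, and a criterion for purity \cite[Theorem 1.3, Propositions 1.1 and 1.4]{Po}. The third uses a combinatorial induction on the weights of the model \cite[Theorem 2.1]{Po}. The proof given here needs none of these.

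In Section 1 we prove (ii)$\Leftrightarrow$(iii). All the defects of a pure element $Q$ of the cone lie between $0$ and $Q$, so they are pure too. The factors $id-\varphi_i$ can therefore be inverted one at a time by a telescoping sum, and no remainder terms arise. For a single map, the telescoping sum and the domination argument belong to the classical theory of potentials; see \cite[Lemma 2.9]{NT} and \cite[Theorem 3.3]{GK} for operator algebra versions.

In Section 2 we prove (i)$\Leftrightarrow$(iii). In suitable coordinates the adjoint of the model acts by translations, and every intertwining operator has the form $h\mapsto(CA_\alpha^*h)_\alpha$. Its Gram operator is the series in (iii) with $R=C^*C$. For $C=R^{1/2}$ this operator is Popescu's Berezin kernel, and its use as the similarity, as well as the treatment of the constraints $\cQ$, is his. The gain comes from knowing that there are no other intertwiners, which leads from (i) to (iii) without any model theory. For a single backward shift this observation is standard (see e.g.\ \cite{ABY}). The resulting description of the pure elements of the cone as Gram operators of intertwiners is also known; see the remark after Theorem 2.7 in \cite{Po} and, for one map, \cite{MS}.

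Section 3 combines these two facts into the main theorem (Theorem \ref{main}). The rest of the paper is not needed for that theorem. It gives short proofs of the other principal similarity results of \cite{Po}: the spectral radius criterion at the end of Section 3, the analogue of Sz.-Nagy's theorem \cite{SzN} in Section 4, and the versions for positive linear maps in Section 5.

\section{Potentials of commuting positive linear maps}

This section identifies the pure elements of the cone with the sums of the series in (iii).

A sum of positive operators {\it converges} if its finite partial sums are bounded, and its value is then their supremum, which is also their weak limit. Such sums can be reordered and regrouped freely, since their quadratic forms are sums of nonnegative numbers. A normal (that is, $w^*$-continuous) positive map can be applied to a convergent sum term by term.

Let $\Phi=(\varphi_1,\ldots,\varphi_k)$ be any commuting normal positive maps on $B(\cH)$. Define $\Delta^\pp=\Delta_\Phi^\pp$, $\cC_\Phi$ and purity as in the introduction, and let $\ee_1,\ldots,\ee_k$ be the unit vectors in $\ZZ_+^k$. If $Q\in\cC_\Phi$ and $\pp+\ee_i\le\mm$, then $\Delta^\pp(Q)-\Delta^{\pp+\ee_i}(Q)=\varphi_i(\Delta^\pp(Q))\ge0$. Thus
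\begin{equation}\label{mono}
0\le\Delta^\mm(Q)\le\Delta^\pp(Q)\le Q,\qquad Q\in\cC_\Phi,\quad {\bf 0}\le\pp\le\mm .
\end{equation}
Write $\varphi^\bs:=\varphi_1^{s_1}\circ\cdots\circ\varphi_k^{s_k}$. For $R\ge0$ and $\pp\in\ZZ_+^k$, define the {\it potential}
$$
U^\pp(R):=\sum_{\bs\in\ZZ_+^k}u^\pp_\bs\,\varphi^\bs(R),
\qquad\text{where}\quad
\sum_{\bs\in\ZZ_+^k}u^\pp_\bs z^\bs=\prod_{i=1}^k(1-z_i)^{-p_i}.
$$
Then $U^{\bf 0}(R)=R$, and $U^\mm(R)$ is the series in (iii). Multiplying the generating function by $\sum_t z_i^t$ gives $u_\bs^{\pp+\ee_i}=\sum_{t=0}^{s_i}u^\pp_{\bs-t\ee_i}\ge u^\pp_\bs$. By normality and regrouping,
\begin{equation}\label{rec}
U^{\pp+\ee_i}(R)=\sum_{t=0}^\infty\varphi_i^t\bigl(U^\pp(R)\bigr),
\end{equation}
where the left side converges exactly when both sums on the right do.

\begin{lemma}\label{tele}
Let $\varphi$ be a normal positive map on $B(\cH)$ and let $X,D\ge0$. Then $X=\sum_{t\ge0}\varphi^t(D)$ if and only if $X-\varphi(X)=D$ and $\varphi^t(X)\to0$ weakly.
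\end{lemma}

\begin{proof}
If $X$ is the sum, then $\varphi^n(X)=\sum_{t\ge n}\varphi^t(D)$; take $n=1$, and then let $n\to\infty$. Conversely, $X-\varphi(X)=D$ gives $\sum_{t<n}\varphi^t(D)=X-\varphi^n(X)$, which tends to $X$.
\end{proof}

\begin{proposition}\label{pot}
Let $Q,R\ge0$. Then $Q=U^\mm(R)$ if and only if $Q$ is a pure element of $\cC_\Phi$ and $\Delta^\mm(Q)=R$.
\end{proposition}

\begin{proof}
Suppose that $Q=U^\mm(R)$. By \eqref{rec} and Lemma \ref{tele}, whenever $\pp+\ee_i\le\mm$ we have
$$
(id-\varphi_i)\bigl(U^{\pp+\ee_i}(R)\bigr)=U^\pp(R)
\qquad\text{and}\qquad
\varphi_i^t\bigl(U^{\pp+\ee_i}(R)\bigr)\to0 .
$$
The first relation yields $\Delta^\pp(Q)=U^{\mm-\pp}(R)\ge0$ for $\pp\le\mm$, and in particular $\Delta^\mm(Q)=R$. The second, with $\pp=\mm-\ee_i$, says that $Q$ is pure.

For the converse, put $Q_\pp:=\Delta^{\mm-\pp}(Q)$. By \eqref{mono}, $0\le Q_\pp\le Q$, so every $Q_\pp$ is pure. Since $(id-\varphi_i)(Q_{\pp+\ee_i})=Q_\pp$, Lemma \ref{tele} gives
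$$
Q_{\pp+\ee_i}=\sum_{t=0}^\infty\varphi_i^t(Q_\pp),\qquad \pp+\ee_i\le\mm .
$$
This is the recursion \eqref{rec}, with the same initial value $Q_{\bf 0}=R$. Hence $Q=Q_\mm=U^\mm(R)$.
\end{proof}

\section{Berezin kernels as intertwining operators}

We now recall the definition of the universal model and find all the operators that intertwine its adjoint with the adjoint of an admissible tuple.

The weights $b_\alpha$, $\alpha\in\Gamma$, are the coefficients of the formal series
\begin{equation}\label{weights}
B=\sum_{\alpha\in\Gamma}b_\alpha Z_\alpha:=\prod_{i=1}^k(1-f_i)^{-m_i}
=\sum_{\bs\in\ZZ_+^k}u_\bs^\mm f_1^{s_1}\cdots f_k^{s_k}.
\end{equation}
Multiplying out the powers of $f_i$ shows that $b_\alpha$ is the product $b^{(m_1)}_{1,\alpha_1}\cdots b^{(m_k)}_{k,\alpha_k}$ of the weights used in \cite{Po}. As $m_i\ge1$, the series $(1-f_i)B$ has nonnegative coefficients, so $b_{g^i_j\alpha}\ge a_{i,g^i_j}b_\alpha$. Since $b_{g_0}=1$, all the weights are strictly positive, and
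$$
\bW_{i,j}e_\alpha:=\sqrt{b_\alpha/b_{g^i_j\alpha}}\ e_{g^i_j\alpha}
$$
defines bounded operators on the Hilbert space $\cF$ with orthonormal basis $\{e_\alpha\}_{\alpha\in\Gamma}$. This space is the tensor product of $k$ full Fock spaces, with vacuum vector $1:=e_{g_0}$. Set
$$
\cN_\cQ:=\{\bW_\alpha\, q(\bW)\,\bW_\beta1:\ \alpha,\beta\in\Gamma,\ q\in\cQ\}^\perp .
$$
This subspace is invariant under each $\bW_{i,j}^*$, and the {\it universal model} is given by $\bS_{i,j}^*:=\bW_{i,j}^*|_{\cN_\cQ}$.

We write vectors of $\cF\otimes\cH$ in the form $x=\sum_\alpha\sqrt{b_\alpha}\,e_\alpha\otimes x(\alpha)$. Because $\bW_\alpha1=b_\alpha^{-1/2}e_\alpha$, this means that $\langle x(\alpha),y\rangle=\langle x,\bW_\alpha1\otimes y\rangle$ for $y\in\cH$. Consequently,
\begin{equation}\label{shift}
\|x\|^2=\sum_{\alpha\in\Gamma}b_\alpha\|x(\alpha)\|^2,
\qquad
\bigl((\bW_\beta^*\otimes I)x\bigr)(\alpha)=x(\beta\alpha).
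\end{equation}

Let $\bA$ be admissible. Its maps have the form $\varphi_i(X)=V_i^*(I\otimes X)V_i$, where $V_i$ is the bounded column with entries $\sqrt{a_{i,\alpha}}\,A_\alpha^*$, so they are positive and normal. For $R\ge0$ and a formal series $F=\sum F_\alpha Z_\alpha$ with nonnegative coefficients, put $F[R]:=\sum F_\alpha A_\alpha RA_\alpha^*$. When this sum converges, $A_\alpha A_\beta=A_{\alpha\beta}$ gives $\varphi_i(F[R])=(f_iF)[R]$. Hence the $\varphi_i$ commute, as the $f_i$ do, and $\varphi^\bs(R)=(f_1^{s_1}\cdots f_k^{s_k})[R]$. Multiplying by $u_\bs^\mm$ and summing, we obtain from \eqref{weights}
\begin{equation}\label{gram}
U^\mm(R)=\sum_{\alpha\in\Gamma}b_\alpha A_\alpha RA_\alpha^*,
\end{equation}
each side converging when the other does.

\begin{proposition}\label{inter}
Let $\bA$ be admissible. For $C\in B(\cH)$, the formula
$$
(K_Ch)(\alpha):=CA_\alpha^*h,\qquad h\in\cH,\ \alpha\in\Gamma,
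$$
defines a bounded operator $K_C:\cH\to\cF\otimes\cH$ if and only if $U^\mm(C^*C)$ converges. In that case
$$
K_C^*K_C=U^\mm(C^*C)\qquad\text{and}\qquad K_C\cH\subseteq\cN_\cQ\otimes\cH .
$$
A bounded operator $K:\cH\to\cF\otimes\cH$ is of the form $K_C$ if and only if
\begin{equation}\label{int}
KA_{i,j}^*=(\bW_{i,j}^*\otimes I)K\qquad\text{for all } i,j .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{shift}, $\|K_Ch\|^2=\sum_\alpha b_\alpha\langle A_\alpha C^*CA_\alpha^*h,h\rangle$. So \eqref{gram} gives the criterion for boundedness and the formula for $K_C^*K_C$. For every polynomial $p$,
$$
\langle K_Ch,\,p(\bW)1\otimes y\rangle=\langle Cp(\bA)^*h,y\rangle ,
$$
since for monomials this is the definition of $K_C$. The right side vanishes for $p=Z_\alpha qZ_\beta$ with $q\in\cQ$, so the range of $K_C$ lies in $\cN_\cQ\otimes\cH$.

Next, $(K_CA_\beta^*h)(\alpha)=CA_{\beta\alpha}^*h=(K_Ch)(\beta\alpha)$, so $K_C$ satisfies \eqref{int} by \eqref{shift}. Conversely, let $K$ satisfy \eqref{int} and define $C\in B(\cH)$ by $Ch:=(Kh)(g_0)$. Then
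$$
(Kh)(\alpha)=\bigl((\bW_\alpha^*\otimes I)Kh\bigr)(g_0)=(KA_\alpha^*h)(g_0)=CA_\alpha^*h ,
$$
that is, $K=K_C$.
\end{proof}

\section{Similarity theorems of Rota type}

The main theorem, \cite[Theorem 3.2]{Po}, is the invertible case of the two propositions above.

\begin{theorem}\label{main}
For an admissible tuple $\bA$, the conditions below are equivalent.
\begin{enumerate}
\item[(i)] There are a closed subspace $\cG\subseteq\cN_\cQ\otimes\cH$, invariant under all $\bS_{i,j}^*\otimes I_\cH$, and an invertible operator $Y:\cH\to\cG$ with
$$
A_{i,j}^*=Y^{-1}\bigl[(\bS_{i,j}^*\otimes I_\cH)|_\cG\bigr]Y\qquad\text{for all } i,j .
$$
\item[(ii)] Some invertible $Q\in\cC_\Phi$ satisfies $\varphi_i^t(Q)\to0$ weakly as $t\to\infty$, for every $i$.
\item[(iii)] For some $R\ge0$ and some constants $0<a\le b$, we have $aI\le U^\mm(R)\le bI$.
\end{enumerate}
If {\rm(iii)} holds, then $Y$ can be chosen with $\|Y\|\|Y^{-1}\|\le\sqrt{b/a}$.
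\end{theorem}

\begin{proof}
Proposition \ref{pot} gives (ii)$\Leftrightarrow$(iii), with $R=\Delta^\mm(Q)$ in one direction and $Q=U^\mm(R)$ in the other.

If (i) holds, then $Y$, regarded as a map into $\cF\otimes\cH$, satisfies \eqref{int}. By Proposition \ref{inter}, $Y^*Y=U^\mm(C^*C)$ for some $C$. This is (iii), with $a=\|Y^{-1}\|^{-2}$ and $b=\|Y\|^2$.

If (iii) holds, the same proposition shows that $Y:=K_{R^{1/2}}$ maps $\cH$ into $\cN_\cQ\otimes\cH$ and that $aI\le Y^*Y\le bI$. Thus $Y$ is invertible onto its closed range $\cG$, with $\|Y\|\|Y^{-1}\|\le\sqrt{b/a}$. By \eqref{int}, $\cG$ is invariant and (i) holds.
\end{proof}

The proof shows that $Y^*Y$ in (i), $Q$ in (ii) and $U^\mm(R)$ in (iii) run through the same set of operators. In particular, the infimum of $\|Y\|\|Y^{-1}\|$ equals the infimum of $\sqrt{b/a}$. The choices $R=I$ and $Q=I$ give the analogues of the theorems of Rota and of Foia\c s and de Branges--Rovnyak.

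\begin{corollary}
Let $\bA$ be admissible.
\begin{enumerate}
\item[(a)] If $U^\mm(I)\le bI$, then condition {\rm(i)} of Theorem \ref{main} holds with $\|Y\|\|Y^{-1}\|\le\sqrt b$.
\item[(b)] That condition holds with a unitary $Y$ if and only if $\bA\in\cV_\cQ(\cH)$ and $I$ is pure. One can then take $\cG\subseteq\cN_\cQ\otimes\overline{\Delta^\mm(I)^{1/2}\cH}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), note that $U^\mm(I)\ge I$. Part (b) is the case $Y^*Y=Q=I$ of the preceding remark, and one can take $Y=K_C$ with $C=\Delta^\mm(I)^{1/2}$.
\end{proof}

The remaining results use the usual change of inner product. Let $L$ be invertible and put $T_{i,j}:=L^{-1}A_{i,j}L$. The tuple $\bT$ is admissible, and its maps $\Lambda=(\lambda_1,\ldots,\lambda_k)$ satisfy
\begin{equation}\label{sim}
\varphi_i(LXL^*)=L\lambda_i(X)L^* .
\end{equation}
With $Q:=LL^*$, this implies
\begin{equation}\label{conj}
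\varphi_i^t(Q)=L\lambda_i^t(I)L^*,\qquad \Delta_\Phi^\pp(Q)=L\Delta_\Lambda^\pp(I)L^* .
\end{equation}
Every $Q>0$ arises in this way, from $L=Q^{1/2}$.

The next result is \cite[Theorem 3.8]{Po}, read with the standing assumption $m_i\ge1$. We use the standard fact that $\|\varphi\|=\|\varphi(I)\|$ for every positive map $\varphi$ on $B(\cH)$ (see \cite[Chapter 2]{Pa}).

\begin{theorem}\label{strict}
For an admissible tuple $\bA$, the conditions below are equivalent.
\begin{enumerate}
\item[(i)] $\bA$ is jointly similar to a tuple in $\cV_\cQ(\cH)$ whose maps $\Lambda$ satisfy $\Delta_\Lambda^\mm(I)>0$.
\item[(ii)] $\Delta^\mm(Q)>0$ for some $Q\in\cC_\Phi$.
\item[(iii)] $\lim_{t\to\infty}\|\varphi_i^t(I)\|^{1/2t}<1$ for every $i$.
\item[(iv)] $\lim_{t\to\infty}\|\varphi_i^t(I)\|=0$ for every $i$.
\item[(v)] Each $\varphi_i$ is power bounded, $I$ is pure, and for some $R>0$ the equation $\Delta^\mm(X)=R$ has a solution in $\cC_\Phi$.
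\end{enumerate}
When they hold and $R>0$ is arbitrary, $U^\mm(R)$ converges in norm, is positive and invertible, and is the only solution of $\Delta^\mm(X)=R$.
\end{theorem}

\begin{proof}
By \eqref{mono}, the operator $Q$ in (ii) is invertible, so \eqref{conj} gives (i)$\Leftrightarrow$(ii). Assume (ii) and choose $0<\varepsilon<1$ with $\Delta^\mm(Q)\ge\varepsilon Q$. By \eqref{mono} again, $Q-\varphi_i(Q)\ge\varepsilon Q$. Hence
$$
\varphi_i^t(I)\le\|Q^{-1}\|\,\varphi_i^t(Q)\le\|Q^{-1}\|(1-\varepsilon)^tQ,
$$
which gives (iv). Since $\|\varphi_i^t\|=\|\varphi_i^t(I)\|$, both (iii) and (iv) say that each $\varphi_i$ has spectral radius less than one as an operator on $B(\cH)$. In that case $U^\pp$ is a product of absolutely convergent Neumann series and equals $(\Delta^\pp)^{-1}$. Therefore, for $R\ge0$,
\begin{equation}\label{neumann}
\Delta^\pp\bigl(U^\mm(R)\bigr)=U^{\mm-\pp}(R)\ge R,\qquad {\bf 0}\le\pp\le\mm .
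\end{equation}
This yields (v) and the final assertion. Clearly (v) implies (ii).
\end{proof}

\section{A similarity theorem of Sz.-Nagy type}

Here we prove \cite[Theorem 4.1]{Po}. As in \cite{SzN} and \cite{Po}, the fixed point is found by averaging. We first bound all the iterates, so that a single passage to the limit suffices.

\begin{theorem}\label{nagy}
For an admissible tuple $\bA$, the conditions below are equivalent.
\begin{enumerate}
\item[(i)] $\bA$ is jointly similar to a tuple in $\cV_\cQ(\cH)$ whose maps satisfy $\lambda_i(I)=I$ for every $i$.
\item[(ii)] For some $0<c\le d$, we have $cI\le\varphi^\bs(I)\le dI$ for all $\bs\in\ZZ_+^k$.
\item[(iii)] For some $0<c\le d$ and all $\pp\in\NN^k$,
$$
cI\le\frac1{p_1\cdots p_k}\sum_{s_1=0}^{p_1-1}\cdots\sum_{s_k=0}^{p_k-1}\varphi^\bs(I)\le dI .
$$
\item[(iv)] Some $Q>0$ satisfies $\varphi_i(Q)=Q$ for every $i$.
\end{enumerate}
Given $c,d$ as in {\rm(ii)} or {\rm(iii)}, one can take $Q$ in the von Neumann algebra generated by $I$ and the $A_{i,j}$, with $cI\le Q\le dI$.
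\end{theorem}

\begin{proof}
If $\lambda_i(I)=I$ for all $i$, then $\Delta_\Lambda^\pp(I)=0$ for $\pp\ne{\bf 0}$, so $I\in\cC_\Lambda$. Hence (i)$\Leftrightarrow$(iv) by \eqref{conj}. To get (iv)$\Rightarrow$(ii), apply $\varphi^\bs$ to $\|Q\|^{-1}Q\le I\le\|Q^{-1}\|Q$. Averaging gives (ii)$\Rightarrow$(iii), with the same constants.

Assume (iii), and let $M_n$ be the average for $\pp=(n,\ldots,n)$. Fix $\bs$ and put $t=\max_i s_i$. The translate of $\{0,\ldots,n-1\}^k$ by $\bs$ lies in $\{0,\ldots,n+t-1\}^k$, so
$$
c\,\varphi^\bs(I)\le\varphi^\bs(M_n)\le(1+t/n)^kM_{n+t}\le(1+t/n)^kdI .
$$
Letting $n\to\infty$ gives $\|\varphi^\bs(I)\|\le d/c$. In $\varphi_i(M_n)-M_n$ all but $2n^{k-1}$ terms cancel, so its norm is at most $2d/(cn)$. Since each $\varphi_i$ is $w^*$-continuous, any $w^*$-cluster point $Q$ of the bounded sequence $(M_n)$ is fixed by all the $\varphi_i$. Like the $M_n$, it lies between $cI$ and $dI$ and belongs to the stated von Neumann algebra.
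\end{proof}

\section{Similarity of commuting positive linear maps}

In this last section the maps need not come from a tuple of operators. Commuting tuples of positive maps $\Phi$ on $B(\cH)$ and $\Lambda$ on $B(\cK)$ are {\it jointly similar} if \eqref{sim} holds for some invertible $L:\cK\to\cH$. The next result is stated in \cite[Theorem 5.1]{Po} for completely positive maps.

\begin{theorem}
For a commuting tuple $\Phi$ of normal positive maps on $B(\cH)$, the conditions below are equivalent.
\begin{enumerate}
\item[(i)] $\Phi$ is jointly similar to a commuting tuple $\Lambda$ of normal positive maps for which $I$ is a pure element of $\cC_\Lambda$.
\item[(ii)] $\cC_\Phi$ contains a pure invertible operator.
\item[(iii)] $aI\le U^\mm(R)\le bI$ for some $R\ge0$ and $0<a\le b$.
\end{enumerate}
\end{theorem}

\begin{proof}
For each invertible $L$, relation \eqref{sim} defines commuting normal positive maps $\lambda_i$. So (i)$\Leftrightarrow$(ii) follows from \eqref{conj}, and (ii)$\Leftrightarrow$(iii) from Proposition \ref{pot}.
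\end{proof}

The argument in \cite{Po} applies the Berezin kernel to Kraus operators of the $\varphi_i$, which requires those of different maps to commute. Such a choice need not exist. If $\sigma_1,\sigma_2$ are anticommuting self-adjoint unitary $2\times2$ matrices, the maps $\varphi_i(X)=\frac12\sigma_iX\sigma_i$ commute and satisfy (iii), yet every Kraus operator of $\varphi_i$ is a multiple of $\sigma_i$. The proof above covers this case as well.

The other two theorems of \cite[Section 5]{Po} need no new argument. For commuting normal positive maps, the proof of Theorem \ref{nagy} shows that its conditions (ii)--(iv) are equivalent to joint similarity to a tuple of unital maps. This is \cite[Theorem 5.3]{Po}. For commuting positive maps of spectral radius less than one, \eqref{neumann} holds without normality. Taking $Q=U^\mm(I)$ in \eqref{conj} gives, for any $\mm\in\NN^k$, a jointly similar tuple with $\Delta_\Lambda^\pp(I)>0$ for all $\pp\le\mm$, and in particular $I-\lambda_i(I)>0$. Conversely, the last inequality gives $\|\lambda_i\|<1$, so the similar map $\varphi_i$ has spectral radius less than one. This is \cite[Theorem 5.2]{Po}.

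\end{document}
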